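\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\D}{\Delta}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\mi}{\mathrm{i}}
\newcommand{\tp}{\mathsf{T}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheoremstyle{caps}{6pt}{6pt}{}{}{\scshape}{.}{.5em}{}
\theoremstyle{caps}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}
\title{\textbf{The Ballistic Limit Law for Domain Walls\\ in the Heisenberg-Ising Spin-$\frac12$ Chain}}
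\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long-time distribution of the left-most up-spin $X_1(t)$ in the XXZ chain with domain wall initial condition, for every anisotropy $\D\neq0$. The ratio $X_1(t)/t$ converges in law, and the limit is given by a Fredholm determinant on a space of Bethe strings. Such a formula was previously known only on an outer interval of velocities, where bound states play no role. More generally, the leading up-spins converge jointly, and their speeds are read off from an explicit determinantal point process of strings. For $|\D|>1$ the limit law has an atom at zero, which we resolve by computing the limit of the unscaled distribution of $X_1(t)$.
\end{abstract}

\section{Introduction}
The Heisenberg-Ising, or XXZ, spin-$\frac12$ chain on $\bZ$ has the Hamiltonian
\[
H=\sum_{j\in\bZ}\Big(\sigma_j^+\sigma_{j+1}^-+\sigma_j^-\sigma_{j+1}^++\frac{\D}{2}(\sigma_j^3\sigma_{j+1}^3-1)\Big),\qquad \D\in\mathbb{R}.
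\]
We start it from the domain wall $e_{\bN}$, which has up-spins (particles) on $\bN=\{1,2,\dots\}$ and down-spins (holes) elsewhere. Let $X_1(t)<X_2(t)<\cdots$ be the positions of the particles measured at time $t$. Our subject is their joint law as $t\to\infty$.

\subsection{The Left-Most Particle}
Saenz, Tracy and Widom \cite{STW} obtained multiple integral formulas for the distribution of $X_1(t)$. When $\D=0$ the particle is at $-2t+O(t^{1/3})$, with fluctuations governed by $F_2$. For $\D\neq0$ they proposed a conjectural series, expected the same location and scale, and left the limiting distribution open. On the physics side, hydrodynamics puts the magnetization front at speed $2\sqrt{1-\D^2}$ when $|\D|<1$ \cite{CdLV}, while a weak signal still travels at speed $2$ \cite{BK,St1}. St\'ephan \cite{St1} anticipated that the extreme particle is spread over ballistic distances. He also found exact finite-time amplitudes \cite{St2,St3}.

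The closest work is that of Krajnik \cite{Kr}. He shows that for $\D\ne0$ the $t^{1/3}$ window is asymptotically empty. He also derives a Fredholm determinant for the number of particles beyond a ray of speed $u$, for $u$ in an outer interval. At $\D=1$, for example, his sufficient condition is $u>3/(4\log 2)\approx1.08$ in our units. His kernel involves single magnons only. We shall see that for $|\D|>1/\sqrt2$ bound states contribute as soon as $u<1/|\D|$, and that for $|\D|\geq1$ the limit law involves bound states of every length. The theorems below cover all speeds and all $\D\neq0$.

\subsection{Strings and the Limit Law}
Define a function $[a]$ of $a\in\bC$, and constants $\theta$ and $v_*$, as follows.
\[
\begin{array}{l|ccc}
 & [a] & \theta & v_*\\ \hline
|\D|=\cos\gamma,\ 0<\gamma<\pi/2 & \sin\gamma a/\sin\gamma & \gamma/\sin\gamma & 2\sin\gamma\\
|\D|=1 & a & 1 & 0\\
|\D|=\cosh\eta,\ \eta>0 & \sinh\eta a/\sinh\eta & \eta/\sinh\eta & 0
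\end{array}
\]
A \emph{string} is a point $p=n/2+\mi\lambda$, where $\lambda$ is real and the \emph{length} $n=n(p)$ is a positive integer. We require $n\gamma<\pi/2$ when $|\D|<1$, and $|\lambda|\le\pi/(2\eta)$ when $|\D|>1$. The \emph{speed} of $p$ is the real number
\begin{equation}\label{speed}
v(p)=\frac{-\mi\,[2\mi\Im p]}{|[p]|^2}.
\end{equation}
For instance, $v(p)=2\lambda/(\lambda^2+n^2/4)$ when $|\D|=1$. In every case, the largest speed of a string of length $n$ is $2/[n]$.

Let $\cS(u)$ be the set of strings with $v(p)>u$, and put $\cS=\cS(v_*)$. On each line $\Re p=n/2$ we use the measure $dp=\theta\,d\lambda/2\pi$. The kernel is
\begin{equation}\label{K}
K(p,q)=\frac{1}{[p+\bar q]\,[p+\bar q+1]}.
\end{equation}
Its block with $n(p)=n(q)=1$ corresponds to the kernel of \cite{Kr}, and it is the only block when $|\D|\le1/\sqrt2$. By Lemma \ref{l:kernel}, $K$ defines a determinantal point process on $\cS$.

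\begin{theorem}\label{t1}
Let $\D\neq0$. For every $u>v_*$,
\[
\lim_{t\to\infty}\bP\big(X_1(t)\ge-ut\big)=F(u):=\det(I-K)_{L^2(\cS(u))}.
\]
The function $F$ is continuous and strictly increasing on $(v_*,2]$, and $F(2)=1$. If $|\D|\le1$ then $F(v_*+)=0$, and if $|\D|>1$ then $0<F(0+)<1$. In all cases $-X_1(t)/t$ converges in law, and the limit has support $[v_*,2]$.
\end{theorem}

\begin{theorem}\label{t2}
Let $\D\ne0$, and sample the determinantal process with kernel $K$ on $\cS$. List the speeds of its points as $V_1\ge V_2\ge\cdots$, repeating the speed of a string of length $n$ exactly $n$ times. The list is almost surely infinite if $|\D|\le1$. It is almost surely finite if $|\D|>1$, and we then complete it by zeros. For every $k$,
\[
-t^{-1}\big(X_1(t),\dots,X_k(t)\big)\longrightarrow(V_1,\dots,V_k)\quad\text{in law as }t\to\infty.
\]
\end{theorem}

For $|\D|>1$ the atom $F(0+)$ comes entirely from bounded values of $X_1(t)$. Put $\tau=e^{-\eta}$ and $L(p,q)=\tau^{p+\bar q}/[p+\bar q]$, and define numbers $\pi_k$ by
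\[
\sum_{k\ge0}\pi_ks^k=\prod_{j\ge1}(1-\tau^{2j})\cdot\det\big(I+s^{n(\cdot)}L\big)_{L^2(\cS)}.
\]

\begin{theorem}\label{t3}
Let $|\D|>1$. For every integer $l\ge0$,
\[
\lim_{t\to\infty}\bP\big(X_1(t)\ge1-l\big)=\sum_{k=0}^l\pi_k\prod_{j>l-k}(1-\tau^{2j}).
\]
The right side tends to $F(0+)$ as $l\to\infty$.
\end{theorem}

The case $l=0$ is the return probability. Its limit $\prod_j(1-\tau^{2j})^2$ agrees with the long-time value in \cite{MC}; see also \cite{St2}.

\subsection{Contour Deformations}
The proof removes particles from the left. The amplitude for finding the left-most particle at $x$ is a single vector-valued contour integral (Lemma \ref{l:first}). The operator behind this formula is a form of the extended annihilator of \cite{Kr}, where inclusion-exclusion over the leading particle also appears. The other algebraic tools are the Yang-Baxter equation, fusion \cite{KRS}, and the identity of Cantini, Colomo and Pronko \cite{CCP} used in \cite{STW}.

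Below the speed of the bound states, a direct estimate of this integral is exponentially large. The new step is a telescoping identity (Lemma \ref{l:tele}), which splits the integral into one term for each string length and a negligible remainder. On the contour of the $n$-th term, the other $n-1$ particles of the string are put in place by a fused transfer matrix that is an \emph{isometry}. We can therefore apply the saddle point method in Hilbert space and remove a whole string at each step. Nothing needs to be known about the bulk of the chain.

\section{The Domain Wall Hilbert Space}\label{s:space}
A \emph{configuration} is a set $X\subset\bZ$ that differs from $\bN$ at finitely many sites. A \emph{wall} of $X$ is a bond with exactly one occupied end. Let $\cH$ be the $\ell^2$ space of configurations. Each wall of $X$ contributes $e_{X'}-\D e_X$ to $He_X$, where $X'$ results from the hop across that wall.

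Conjugation by $\prod_{j\in X\triangle\bN}(-1)^j$ takes $H_\D$ to $-H_{-\D}$, and $H$ is real. Hence all our probabilities are even in $\D$, and \emph{we assume $\D>0$ from now on}.

Let $\ell(X)$ be the least $\ell\ge0$ with $(\ell,\infty)\subset X\subset(-\ell,\infty)$. The part of $H$ that preserves $\ell$ is block diagonal with finite blocks. At most four hops from $X$ change $\ell$, each by one. So $H$ is essentially self-adjoint on finitely supported vectors, and the anti-Hermitian part of $e^{s\ell}He^{-s\ell}$ has norm at most $4\sinh|s|$. For $U=U(t)=e^{-\mi tH}$ this gives
\begin{equation}\label{cone}
\|e^{s\ell}U(t)e^{-s\ell}\|\le e^{4|t|\sinh|s|},\qquad s\in\mathbb{R}.
\end{equation}
In particular $U$ acts on each weighted space $\cH_s=e^{s\ell}\cH$. The law of the configuration at time $t$ is $|U(t)e_{\bN}|^2$. By the Lieb-Robinson bound \cite{LR}, it agrees with the $N\to\infty$ limit from the initial state $\{1,\dots,N\}$, which is the definition used in \cite{STW}.

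Throughout, $t\ge2$, and the constants $c,C>0$ do not depend on $t$ or $x$. Let $\Pi_x$ be the restriction to configurations contained in $(x,\infty)$, and let $P$ be the restriction to $\ell\le6t$.

Call a function $\varphi$ \emph{tempered} if it is supported on configurations with at most $C$ walls and $|\varphi|\le C(1+\ell)^C$. Only polynomially many such configurations have a given value of $\ell$. Thus \eqref{cone} with $s=-1/t$ gives
\begin{equation}\label{temp}
\|PU(t)\varphi\|\le t^{C}\qquad\text{for tempered }\varphi.
\end{equation}
If $\varphi\in\cH_{-s}$ for some $s>0$, then \eqref{cone} shows that the part of $U(t)\varphi$ with $\ell>5t$ is exponentially small.

The function $[a]$ is odd, with $[1]=1$, $[2]=2\D$ and derivative $\theta$ at $0$. The bracket identities below all follow from
\begin{equation}\label{id}
[a+k][b+k]-[a][b]=[k][a+b+k].
\end{equation}
In particular $|[a+k]|^2-|[a]|^2=[k][2\Re a+k]$ for real $k$. We put
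\[
z(a)=\frac{[a]}{[a+1]},\qquad \varepsilon(a)=z(a)+\frac1{z(a)}-2\D=\frac1{[a][a+1]}=\frac{z'(a)}{\theta z(a)}.
\]

Fix a speed $w_0\in(v_*,2)$, as close to $v_*$ as we like. If $\D\ge1$, choose an integer $m$ with $2/[m]<w_0$. If $\D<1$, put $m=\lfloor\pi/(2\gamma)\rfloor$, so that
\begin{equation}\label{m}
m\gamma\le\pi/2<(m+1)\gamma<\pi.
\end{equation}
In both cases $[s]>0$ for $0<s\le m+1$, and $[s]\ge0$ for $0\le s\le 2m$. Every string in $\cS(w_0)$ has length at most $m$.

\section{Transfer Matrices and Bethe Vectors}
\subsection{Carriers}
A \emph{carrier} of capacity $r$ and parameter $b$ moves from left to right with a load $g\in\{0,\dots,r\}$. At a site it acts with the following weights, each divided by $[b+r]$.
\begin{equation}\label{weights}
\begin{array}{l|c|c}
\text{site}&\text{load}&\text{weight}\\ \hline
\text{empty}\to\text{empty}&g\to g&[b+r-g]\\
\text{empty}\to\text{occupied}&g\to g-1&[g]\\
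\text{occupied}\to\text{occupied}&g\to g&[b+g]\\
\text{occupied}\to\text{empty}&g\to g+1&[r-g]
\end{array}
\end{equation}
We call the first and third moves \emph{passes} and the other two \emph{exchanges}. For $r=1$ this is the symmetric six-vertex matrix $R(b)$. It satisfies the Yang-Baxter equation and $R(b)R(-b)=I$.

For $X,Y\subset(x,\infty)$, let $T^{(r)}_g(b;x)(X,Y)$ be the weight with which a carrier turns the input $Y$ into the output $X$, entering at $x+1$ with load $g$ and ending with load $r$. We omit the superscript when $r=1$, omit $x$ when it is clear, and put $T^{(0)}_0=I$. The right-most hole never moves to the left. So each $X$ arises from finitely many $Y$, and these matrices act on all functions.

The next lemma is the fusion of \cite{KRS}, in the form familiar from \cite{CP}.

\begin{lemma}\label{l:fusion}
For $h\in\{0,1\}$ we have $T^{(r+1)}_{g+h}(b)=T_h(b+r)\,T^{(r)}_g(b)$.
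\end{lemma}
\begin{proof}
Let both carriers cross an empty site, and sum over the ways of sharing the outgoing load. Omit the denominator $[b+r][b+r+1]$. The weights for the site to end empty and to end occupied are, respectively,
\[
\begin{array}{lll}
h=0:&[b+r-g][b+r+1]+[g]=[b+r][b+r+1-g],&[g][b+r];\\[2pt]
h=1:&[b+r-g][b+r],&[g][b+r+1]+[b+r-g]=[b+r][g+1].
\end{array}
\]
These depend only on $g+h$ and agree with \eqref{weights} for capacity $r+1$. An occupied site is handled by particle-hole symmetry. The final load $r+1$ can be shared in only one way, so the lemma follows by induction over the sites from right to left.
\end{proof}

\begin{lemma}\label{l:unitary}
Let $r<m$ and $\Re b=-(r-1)/2$. Replace the exchange weights $[g]$ and $[r+1-g]$ between the loads $g$ and $g-1$ by their geometric mean. This leaves $T^{(r)}_0$ and $T^{(r)}_r$ unchanged, and it makes the passage through a site unitary on $\bC^{r+1}\otimes\bC^2$.

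After $M$ consecutive empty input sites, the component with load different from $0$ has relative norm $o(1)$ as $M\to\infty$, uniformly in the state. The same holds for occupied sites and the load $r$. Consequently $T_0^{(r)}$ and $T_r^{(r)}$ are isometries.
\end{lemma}
\begin{proof}
The replacement is a gauge transformation of the load. It treats the loads $0$ and $r$ alike, since $\prod_{g=1}^r[g]/[r+1-g]=1$. The nontrivial blocks of the new matrix are
\[
\frac1{[b+r]}\begin{pmatrix}\alpha&\delta\\ \delta&-\bar\alpha\end{pmatrix},\qquad\alpha=[b+r-g],\quad\delta=\sqrt{[g][r+1-g]}>0,\quad 1\le g\le r,
\]
and $|\alpha|^2+\delta^2=|[b+r]|^2$ by \eqref{id}. So the blocks are unitary, and their pass weights have modulus less than $1$. A carrier makes at most $r$ exchanges along a run of equal input sites. This gives the decay, and the decay gives the last assertion.
\end{proof}

\subsection{Operators on the whole line}
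Let $A(p)$ be the matrix of a carrier of capacity one that starts empty at $-\infty$ and ends full. On inputs contained in $(x,\infty)$ it equals $T_0(p;x)$. Define $B^{(r)}(b)$ by
\begin{equation}\label{B}
\Pi_xB^{(r)}(b)=\Big(\frac{[b]}{[b+r]}\Big)^{x}\,T^{(r)}_r(b;x)\,\Pi_x .
\end{equation}
By \eqref{weights} this definition is consistent as $x$ varies. Write $B=B^{(1)}$. Lemma \ref{l:fusion} gives $B^{(r)}(b)=B(b+r-1)\cdots B(b)$.

The following observations settle all questions of convergence.
\begin{itemize}
\item The entry $B(a)(X,Y)$ vanishes unless $\ell(Y)\le\ell(X)$, and it is at most $C^{1+\ell(X)}$ in modulus. So for $s\ge0$ we have $B(a):\cH_s\to\cH_{s+C}$ and $B(a)^{\tp}:\cH_{-s-C}\to\cH_{-s}$, with $C$ depending on $a$.
\item To change $\ell$ by $d$, the carrier of $A(p)$ must move the left-most particle or the right-most hole by at least $d$. It then collects at least $d-1$ factors $z(p)$. So for each real $s$, both $A(p)$ and $A(p)^{\tp}$ map $\cH_s$ to $\cH_{s+C}$ once $p$ is small enough.
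\item An input with boundedly many walls permits only boundedly many exchanges. So $A(p)$ preserves tempered functions whenever $|z(p)|<1$, analytically in $p$. Likewise $B^{(r)}(b)$ preserves tempered functions whenever $|[b]|=|[b+r]|$ and all pass weights have modulus at most $1$.
\end{itemize}

\begin{lemma}\label{l:comm}
Let $f(a,p)=[a-p+1]/[a-p]$. For $p$ small enough,
\begin{gather}
A(p)B(a)=f(a,p)B(a)A(p),\qquad B(-a-1)^{\tp}A(p)=f(a,p)A(p)B(-a-1)^{\tp},\label{AB}\\
U(t)A(p)=A(p)U(t),\qquad U(t)B(a)=e^{-\mi t\varepsilon(a)}B(a)U(t).\label{UB}
\end{gather}
Moreover the matrices $T_0(p)$ commute with one another for all values of the parameter.
\end{lemma}
\begin{proof}
The Yang-Baxter equation, for two carriers that both end full, gives $T_0(a)T_0(p)=T_0(p)T_0(a)$ and
\[
[a-p+1]\,T_1(a)T_0(p)=[a-p]\,T_0(p)T_1(a)+T_1(p)T_0(a).
\]
Multiply by $z(a)^x$ and let $x\to-\infty$. Each entry of the last term is a constant times $(z(a)/z(p))^x$, which tends to $0$. This proves the first relation in \eqref{AB}.

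If $S$ is the right shift, then \eqref{weights} gives $A(p)=S(I+\theta pH)+O(p^2)$ entrywise. Differentiate the relation just proved, and the commutation relation of the $A$'s, at parameter $0$. We get $HB(a)=B(a)(H+\varepsilon(a))$ and $HA(p)=A(p)H$. Since $H$ maps $\cH_s$ to $\cH_{s+1}$, these integrate to \eqref{UB}.

Finally, $R(p)R(-p)=I$ gives
\begin{equation}\label{inv}
T_0(p)T_0(-p)^{\tp}+T_1(p)T_1(-p)^{\tp}=I.
\end{equation}
As $x\to-\infty$ the second term tends to zero entrywise, so $A(p)A(-p)^{\tp}=I$. The symmetry
\begin{equation}\label{refl}
X\mapsto\{1-j:j\notin X\}
\end{equation}
interchanges $A$ and $A^{\tp}$, so also $A(-p)^{\tp}A(p)=I$. Transpose the first relation in \eqref{AB} at $(-a-1,-p)$, and multiply on both sides by $A(p)$. This gives the second relation, because $f(-a-1,-p)=1/f(a,p)$.
\end{proof}

\subsection{Bethe vectors}
For $\bp=(p_1,\dots,p_k)$ put $\Phi(\bp)=A(p_1)\cdots A(p_k)e_{\bN}$. This is a state with $k$ holes in $\bN$, and it is symmetric in the $p_i$. It decays exponentially if all $|z(p_i)|<1$.

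We quote two published formulas. For $1\le y_1<\dots<y_k$ let
\[
F_\xi(y)=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\prod_{i<j}\big(1+\xi_{\sigma(i)}\xi_{\sigma(j)}-2\D\xi_{\sigma(i)}\big)\prod_i\xi_{\sigma(i)}^{y_i-1}.
\]
The first is the coordinate form of the algebraic Bethe vector \cite{KBI}: with $\xi_i=z(p_i)$,
\[
\Phi(\bp)(\bN\setminus\{y_1,\dots,y_k\})=\frac{F_\xi(y)}{\prod_i[p_i+1]\prod_{i<j}(\xi_j-\xi_i)}.
\]
The second is Proposition 6 of \cite{CCP} (see also \S4.1 of \cite{STW}): for $|\xi_i|,|\zeta_j|<1$,
\[
\sum_yF_\xi(y)F_\zeta(y)=\prod_{i,j}(\xi_i+\zeta_j-2\D\xi_i\zeta_j)\,\det\Big(\frac1{(1-\xi_i\zeta_j)(\xi_i+\zeta_j-2\D\xi_i\zeta_j)}\Big).
\]
For $\xi=z(p)$ and $\zeta=z(q)$, the two factors in the last denominator are $[p+q+1]$ and $[p+q]$, each divided by $[p+1][q+1]$. For strings $p_1,\dots,p_k$ we therefore set
\begin{equation}\label{W}
\Psi(\bp)=W(\bp)^{1/2}\Phi(\bp),\qquad W(\bp)=\prod_i\frac1{[n(p_i)]}\prod_{i<j}\Big|\frac{[p_i-p_j]}{[p_i+\bar p_j]}\Big|^2,
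\end{equation}
and the two formulas give
\begin{equation}\label{rho}
\|\Psi(\bp)\|^2=\rho(\bp):=\det\big(K(p_i,p_j)\big)_{i,j=1}^k .
\end{equation}

\section{Amplitude of the Left-Most Particle}
For a function $\chi$ on configurations, write $\chi^x(Z)=\chi(\{x\}\cup Z)$ for $Z\subset(x,\infty)$. Thus $\|\chi^x\|^2$ is the weight of the event that the left-most particle is at $x$.

\subsection{A single contour integral}
\begin{lemma}\label{l:first}
For a small positively oriented circle about $a=-1$, and for $p_1,\dots,p_k$ small enough,
\begin{equation}\label{first}
\big(U\Phi(\bp)\big)^x=\frac{\theta}{2\pi\mi}\oint z(a)^xe^{-\mi t\varepsilon(a)}\prod_if(a,p_i)\;\Pi_xU\Phi(a+1,\bp)\,\frac{da}{[a]}.
\end{equation}
\end{lemma}
\begin{proof}
Put $b=a+1$, $\beta=z(-b)=1/z(a)$ and $E=A(b)B(-b)^{\tp}$. We first show that for $Z\subset(x,\infty)$ and every $Y$,
\begin{equation}\label{delta}
\frac{\theta}{2\pi\mi}\oint\beta^{-x}E(Z,Y)\,\frac{da}{[a]}=\delta_{Y,\{x\}\cup Z}.
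\end{equation}
Whenever $Y,Z\subset(y',\infty)$, we have $E(Z,Y)=\beta^{y'}\big(T_0(b;y')T_1(-b;y')^{\tp}\big)(Z,Y)$. Let $y=\min Y$. If $y>x$, take $y'=x$. Then $E(Z,Y)=O(b^x)$, and both sides of \eqref{delta} vanish.

If $y\le x$, take $y'=y-1$ and sum over the intermediate state of the site $y$. With operators on $(y,\infty)$,
\[
E(Z,Y)=\beta^{y-1}\Big(\frac{T_0(b)T_0(-b)^{\tp}}{[1-b]}+\frac{T_1(b)T_1(-b)^{\tp}}{[1+b]}\Big)(Z,Y\setminus\{y\}).
\]
The row of $T_1(b)$ indexed by $Z$ is $O(b^{x-y})$, since the full carrier must pass $x-y$ empty sites. Also $[1+b]^{-1}-[1-b]^{-1}=O(b)$. Hence \eqref{inv} gives
\[
E(Z,Y)=\beta^{y-1}[1-b]^{-1}\delta_{Z,Y\setminus\{y\}}+O(b^x).
\]
Since $d\beta=\theta\,da/([a][1-b])$, this proves \eqref{delta}.

Now apply \eqref{delta} to $U\Phi(\bp)$. We have $U^{\tp}=U$, $\varepsilon(-a-1)=\varepsilon(a)$ and $B(-b)^{\tp}e_{\bN}=e_{\bN}$. So Lemma \ref{l:comm} gives
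\[
EU\Phi(\bp)=e^{-\mi t\varepsilon(a)}\prod_if(a,p_i)\,U\Phi(a+1,\bp).\qedhere
\]
\end{proof}

\subsection{A telescoping identity}
Let $\Theta_j(b)$ be the following function of $j$ particles at $y_1<\dots<y_j\le0$, where $y_{j+1}=1$:
\[
\Theta_j(b)(y)=[b]^{-j}\prod_{i=1}^j\Big(\frac{[b+i]}{[b]}\Big)^{y_{i+1}-y_i-1}.
\]
Split a configuration into its parts in $(-\infty,0]$ and in $\bN$. Put $\Sigma_0=0$ and
\begin{equation}\label{Sigma}
\Sigma_n(b)=\sum_{j=0}^{n-1}\frac{[n][n-1]\cdots[n-j]}{[j+1]}\;\Theta_j(b)\otimes T^{(n)}_{n-1-j}(b;0)\,e_{\bN}.
\end{equation}

\begin{lemma}\label{l:tele}
For $r\ge0$ we have $B^{(r)}(b)\,\Phi(b+r)=\Sigma_{r+1}(b)-\Sigma_r(b)$. If $n\le m$, then $\Sigma_n(b)$ is tempered, locally uniformly on the closed strip $-n/2\le\Re b\le-(n-1)/2$.
\end{lemma}
\begin{proof}
The state $\Phi(p)$ has one hole, at $y\ge1$ with amplitude $z(p)^{y-1}/[p+1]$. On one-hole states $T^{(g)}_g(b;0)$ acts by
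\[
\varphi(y)\mapsto\frac{[b]}{[b+g]}\varphi(y)+\frac{[g]}{[b+g]^2}\sum_{1\le y'<y}z(b+g-1)^{y-y'-1}\varphi(y').
\]
Summing the geometric series and using \eqref{id}, we get
\[
T^{(g)}_g(b)\Phi(p)=\frac{[p-b+1]\,\Phi(p)-[g]\,\Phi(b+g-1)}{[p-b-g+1]}.
\]
Set $p=b+r$ and apply $T_0(b+r-1)\cdots T_0(b+g)$. Lemma \ref{l:fusion} gives $T^{(n)}_g(b)e_{\bN}=\Phi(b+g,\dots,b+n-1)$, and $\Phi$ is symmetric. Therefore
\begin{equation}\label{right}
T^{(r)}_g(b)\Phi(b+r)=\frac{[r+1]\,T^{(r+1)}_g(b)e_{\bN}-[g]\,T^{(r)}_{g-1}(b)e_{\bN}}{[r-g+1]}.
\end{equation}
By \eqref{weights} and \eqref{B}, the carrier of $B^{(r)}(b)$ leaves $j$ particles on the empty half-line $(-\infty,0]$ with amplitude $[r][r-1]\cdots[r-j+1]\,\Theta_j(b)$. It then enters $\bN$ with load $g=r-j$. Inserting \eqref{right} and summing over $j$ gives the identity.

On the stated strip, \eqref{id} gives $|[b+i]|\le|[b]|$ and $|[b+i]|\le|[b+n]|$ for $0\le i\le n-1$. So every term of \eqref{Sigma} is a bounded function with boundedly many walls.
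\end{proof}

\section{Contour Deformations}
\subsection{String expansion}
Put $w=-x/t$, and introduce the spectral functions and prefactors
\[
G_n(a)=-w\log\frac{[a]}{[a+n]}-\frac{\mi\,[n]}{[a][a+n]},\qquad f_n(a)=\frac1{[a]}\prod_i\frac{[a+n-p_i]}{[a-p_i]}.
\]
Since $x$ is an integer, $e^{tG_n}$ is single-valued. It equals $\prod_{j=0}^{n-1}z(a+j)^xe^{-\mi t\varepsilon(a+j)}$. Define
\begin{align*}
I_n(a)&=f_n(a)\,e^{tG_n(a)}\,T^{(n-1)}_{n-1}(a+1;x)\,\Pi_xU\Phi(a+n,\bp),\\
R_n(a)&=f_1(a)\,e^{tG_1(a)}\,\Pi_xUA(p_1)\cdots A(p_k)\Sigma_n(a+1).
\end{align*}

We use \eqref{speed} to define $v(a)$ for every complex $a$. If $\D>1$, put $\Lambda=\pi/(2\eta)$, so that $v(s\pm\mi\Lambda)=0$ for real $s$. If $\D\le1$, then $v(s\pm\mi\Lambda)\to\pm v_*$ as $\Lambda\to\infty$, and we take $\Lambda$ large. In either case we arrange that
\begin{equation}\label{Lambda}
\cS(w_0)\subset\{|\Im p|<\Lambda\},\qquad v(s\pm\mi\Lambda)<w_0\quad\text{for }|s|\le m+1.
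\end{equation}

Let $\cD$ be the set of $p$ with $\Re p>-1/4$ and, if $\D<1$, also $2\Re p+1<\pi/\gamma$. It contains $0$ and all strings, and $|z(p)|<1$ on it. Fix $\delta_0\in(0,1/4)$ with $m/2+\delta_0\in\cD$. We use two families of contours.
\begin{itemize}
\item $\Gamma_n$ is any path from $-\frac{n+1}2-\mi\Lambda$ to $-\frac{n+1}2+\mi\Lambda$ which, apart from its ends, lies in the region $-\frac{n+1}2<\Re a\le-\frac n2+\delta_0$, $|\Im a|\le\Lambda$.
\item $\Gamma'_n$ consists of the top and bottom sides of the positively oriented rectangle $-\frac{n+2}2\le\Re a\le-\frac{n+1}2$, $|\Im a|\le\Lambda$. When $n=m$ it also includes the left side.
\end{itemize}

\begin{proposition}\label{p:expand}
For $p_1,\dots,p_k\in\cD$,
\begin{equation}\label{expand}
\big(U\Phi(\bp)\big)^x=\frac\theta{2\pi\mi}\sum_{n=1}^m\Big(\int_{\Gamma_n}I_n(a)\,da+\int_{\Gamma'_n}R_n(a)\,da\Big).
\end{equation}
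\end{proposition}
\begin{proof}
We work entrywise, and first take the $p_i$ small. Lemmas \ref{l:comm} and \ref{l:tele}, together with \eqref{B}, give $R_n-R_{n-1}=I_n$.

Consider the region $-\frac{m+2}2\le\Re a\le-\frac14$, $|\Im a|\le\Lambda$. There $R_n$ can be singular only at $-1$ and $-n-1$, and $I_n$ only at $-n$ and $-n-1$. When $\D<1$, the translates of these points and of $0,p_i$ by the period $\pi/\gamma$ lie outside the region, by \eqref{m}.

The integrand of \eqref{first} is $I_1=R_1$. Expand the circle to $\Gamma_1$, the two horizontal sides of $\Gamma_1'$, and a downward segment on $\Re a=-3/2$.

Now let $2\le n\le m$, and suppose that $R_{n-1}$ is integrated downward on $\Re a=-(n+1)/2$. Write $R_{n-1}=R_n-I_n$. Move the contour of $I_n$ to $\Gamma_n$, and move the contour of $R_n$ half a unit to the left. No singularity is crossed. After the step $n=m$ we have \eqref{expand}.

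Both sides of \eqref{expand} are analytic for $\bp\in\cD^k$. Indeed, $\Sigma_n(a+1)$ is tempered on $\Gamma_n'$, and $[a-p_i]\ne0$ on all the contours. So the identity extends to $\cD^k$.
\end{proof}

\subsection{Bounds on the integrands}
Fix $\bp\in\cS^k$. The vector factor of $PI_n(a)$ is
\[
\phi_n(a)=P\,T^{(n-1)}_{n-1}(a+1;x)\,\Pi_xU\Phi(a+n,\bp).
\]
It takes values in a finite-dimensional space.

\begin{lemma}\label{l:bound}
Let $n\le m$, $-\frac{n+1}2\le\Re a\le-\frac n2+\delta_0$ and $|\Im a|\le\Lambda+1$. Then
\[
\|\phi_n(a)\|\le C\,t^{C|\Re a+n/2|}.
\]
\end{lemma}
\begin{proof}
On the line $\Re a=-n/2$, Lemma \ref{l:unitary} gives $\|\phi_n\|\le\|\Phi(a+n,\bp)\|\le C$. It is enough to prove that $\|\phi_n\|\le t^C$ on the stated strip for $|\Im a|\le\Lambda+2$. The lemma then follows from the two-constants theorem, applied to the subharmonic function $\log\|\phi_n\|$ in the rectangles on the two sides of the line.

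The case $n=1$ is clear. Let $r=n-1\ge1$ and let $\varphi$ be tempered. We claim that
\begin{equation}\label{claim}
\|PT^{(r)}_r(b;x)\Pi_xU\varphi\|\le t^C\qquad\text{for }-r/2\le\Re b\le1/2.
\end{equation}

On the line $\Re b=-r/2$ we have $|[b]|=|[b+r]|$, the energy $[r]/([b][b+r])$ is real, and all pass weights have modulus at most $1$. By \eqref{B} and \eqref{UB}, the norm in \eqref{claim} equals $\|P\Pi_xUB^{(r)}(b)\varphi\|$. The function $B^{(r)}(b)\varphi$ is tempered, uniformly on the line, so \eqref{temp} applies.

For the other line, consider $PT_1(b_r)\cdots T_1(b_1)\Pi_xU\varphi$. It is a polynomial in the variables $z(b_j)$, because exchanges come in pairs and $[b+1]^{-2}=1+z(b)^2-2\D z(b)$. On the torus $|z(b_j)|=1$ it is bounded by $t^C$, by the argument just given. So it is bounded by $t^C$ on the closed polydisc. If $\Re b=1/2$, then $|z(b+j)|\le1$ for $0\le j<r$, since $[2j+2]\ge0$. By Lemma \ref{l:fusion}, \eqref{claim} holds on this line too.

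The vector in \eqref{claim} is analytic and bounded in the strip, so the three-lines theorem proves the claim. Now take $b=a+1$ and $\varphi=\Phi(a+n,\bp)$, which is tempered uniformly in $a$.
\end{proof}

\section{Steep Descent}
\subsection{Spectral functions}
We have $\partial_\lambda\log|[s+\mi\lambda]|^2=\theta\,v(s+\mi\lambda)$, and the logarithmic derivative of $[a]/[a+n]$ is $\theta[n]/([a][a+n])$. The Cauchy-Riemann equations therefore give
\begin{equation}\label{ReG}
\Re G_n(a)=\tfrac12\big(v(a+n)-v(a)\big)-\tfrac w2\log\varrho,\qquad\varrho=\Big|\frac{[a]}{[a+n]}\Big|^2 .
\end{equation}
Here $v(a+n)=\varrho\,v(a)$, and $\log\varrho\ge2(\varrho-1)/(\varrho+1)$ for $\varrho\ge1$. Hence
\begin{equation}\label{neg}
\Re G_n(a)\le\frac{\varrho-1}{\varrho+1}\Big(\frac{v(a)+v(a+n)}2-w\Big)\qquad\text{when }\varrho\ge1.
\end{equation}
Write $v_n(\lambda)=v(n/2+\mi\lambda)$. In the three regimes this function is
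\[
\frac{2\sin\gamma\,\sinh2\gamma\lambda}{\cosh2\gamma\lambda-\cos n\gamma},\qquad\frac{2\lambda}{\lambda^2+n^2/4},\qquad\frac{2\sinh\eta\,\sin2\eta\lambda}{\cosh n\eta-\cos2\eta\lambda}.
\]

\begin{lemma}\label{l:neg}
Let $w\ge w_0$ and $n\le m$. Then $\Re G_1\le-c$ on $\Gamma_n'$. Also $\Re G_n(a)<0$ when $\Im a=\pm\Lambda$ and $-\frac{n+1}2\le\Re a<-\frac n2$.
\end{lemma}
\begin{proof}
At all these points $\varrho>1$, by \eqref{id}. On the horizontal segments we use \eqref{Lambda} and \eqref{neg}.

On the line $\Re a=-(m+2)/2$ we need $\sup(v_m+v_{m+2})<2w_0$. For $\D\ge1$ this follows from $v_n\le2/[n]$ and the choice of $m$. For $\D<1$ we show that $v_m+v_{m+2}\le2v_*$. Write
\[
\cos m\gamma=d-\mu,\qquad\cos(m+2)\gamma=-d-\mu,\qquad s=2\gamma\lambda.
\]
By \eqref{m}, both $\mu=-\cos((m+1)\gamma)\cos\gamma$ and $d=\sin((m+1)\gamma)\sin\gamma$ are positive. The desired inequality is equivalent to
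\[
d^2\le(\cosh s+\mu)(e^{-s}+\mu).
\]
The right side is at least $\frac12+\sqrt3\,\mu+\mu^2\ge(2^{-1/2}+\mu)^2$. Also $m\gamma>\pi/4$ by \eqref{m}, so $d=\mu+\cos m\gamma<\mu+2^{-1/2}$.
\end{proof}

\subsection{Critical points}
Let $q=n/2+\mi\lambda$. By \eqref{ReG}, $\Re G_n(q-n-h)$ is an odd function of real $h$, and
\begin{equation}\label{odd}
\Re G_n(q-n-h)=-G_n'(q-n)\,h+O(h^3),\qquad G_n'(q-n)=\frac{\theta[n]}{|[q]|^2}\big(w-v_n(\lambda)\big).
\end{equation}
So for $w>v_*$ the critical points on the line $\Re a=-n/2$ correspond to the strings of length $n$ and speed $w$. At such a point $|G_n''|=\theta[n]\,|v'(q)|/|[q]|^2$, where $v'(q)=v_n'(\lambda)$.

On the set where $v_n>v_*$, the function $v_n$ has exactly one critical point. It is a nondegenerate maximum with value $2/[n]$. (For $n\le m$ this set is empty only if $n\gamma=\pi/2$, and then $2/[n]=v_*$.)

\subsection{Saddle point analysis}
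Fix $\bp\in\cS^k$, and write $\chi=U\Psi(\bp)$ and $\chi_q=U\Psi(\bp,q)$. For a string $q$ of length $r+1$ put
\[
T_{q,x}=T^{(r)}_r(q-r;x),\qquad\zeta_q=-[\bar q]/[q].
\]
Then $|\zeta_q|=1$, and $T_{q,x}$ is an isometry by Lemma \ref{l:unitary}. Distinct strings of $\cS$ with the same length have distinct $\zeta_q$, because $\zeta_q$ is a M\"obius function of $e^{2\gamma\lambda}$, $\lambda$ or $e^{2\mi\eta\lambda}$.

\begin{proposition}\label{p:saddle}
(a) For $w=-x/t\in[w_0,5]$,
\[
\|\chi^x\|^2\le\frac Ct\sum_{n=1}^m\Big(\Big|w-\frac2{[n]}\Big|+t^{-2/3}\Big)^{-1/2}.
\]
(b) Fix an integer $j$ and a speed $w\in(w_0,5)$ different from all $2/[n]$, $n\le m$. Let $x=\lfloor-wt\rfloor+j$. Then, in norm,
\[
t^{1/2}\chi^x=\sum_{q\in\cS,\ v(q)=w}c_q(t)\,\zeta_q^{\,j}\;T_{q,x}\Pi_x\chi_q+o(1),\qquad|c_q(t)|^2=\frac{\theta}{2\pi|v'(q)|},
\]
where $c_q(t)$ does not depend on $j$.
\end{proposition}
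\begin{proof}
The vector $(I-P)\chi^x$ is exponentially small, so we may apply $P$ to \eqref{expand}. The integrals of $PR_n$ are exponentially small, by \eqref{temp} and Lemmas \ref{l:tele} and \ref{l:neg}.

To treat $I_n$, put $\kappa=|w-2/[n]|$ and $D(\lambda)=w-v_n(\lambda)$. Let $\Gamma_n$ be the curve
\[
a(\lambda)=-\frac n2-h(\lambda)+\mi\lambda,\qquad h=\frac{\delta D}{(|D|+\kappa)^{1/2}},\qquad|\lambda|\le\Lambda,
\]
completed by horizontal segments at both ends. Here $\delta>0$ is a small constant. The horizontal segments contribute exponentially little, by Lemmas \ref{l:bound} and \ref{l:neg}.

The function $h$ is uniformly Lipschitz, because $|v_n'|^2\le C(2/[n]-v_n)\le C(|D|+\kappa)$. Since $h^2\le\delta^2|D|$, \eqref{odd} gives $\Re G_n\le-2c|hD|$ on the curve when $\delta$ is small. For the same reason, $t^{C|h|}e^{-ct|hD|}$ is bounded. Lemma \ref{l:bound} now gives
\begin{equation}\label{majorant}
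\|PI_n(a(\lambda))\|\le C\exp\big(-ctD^2(|D|+\kappa)^{-1/2}\big).
\end{equation}

Where $v_n\le(w_0+v_*)/2$, this bound is exponentially small. On the remaining interval use a smooth coordinate $\sigma$ with $v_n=2/[n]-\sigma^2$. Then $D=\sigma^2\pm\kappa$, and for either sign
\[
D^2(|D|+\kappa)^{-1/2}\ge c\,(|\sigma|-\sqrt\kappa)^2(|\sigma|+\sqrt\kappa).
\]
So the integral of \eqref{majorant} is at most $C\min(t^{-1/2}\kappa^{-1/4},\,t^{-1/3})$. This proves (a).

For (b), use the fixed $w$ in $G_n$, and regard the bounded analytic factor $([a]/[a+n])^{x+wt}$ as part of the amplitude. The critical points $a_0=q-n$ are nondegenerate, and \eqref{majorant} is a Gaussian bound near each of them. By Lemma \ref{l:bound}, $\phi_n$ is bounded on $|a-a_0|\le1/\log t$. Cauchy's estimate then gives
\[
\phi_n(a)=\phi_n(a_0)+O(t^{-1/3}\log t)\qquad\text{for }|a-a_0|\le t^{-1/3}.
\]
We may therefore replace $\phi_n$ by $\phi_n(a_0)$ and apply the scalar saddle point method. The coefficient of $\phi_n(a_0)$ depends on $j$ only through $\zeta_q^{\,j}$. Its squared modulus is
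\[
\frac{\theta^2}{4\pi^2}\,|f_n(a_0)|^2\,\frac{2\pi}{t|G_n''(a_0)|}=\frac{\theta}{2\pi t|v'(q)|}\cdot\frac1{[n]}\prod_i\Big|\frac{[q-p_i]}{[\bar q+p_i]}\Big|^2 .
\]
By \eqref{W}, the second factor turns $W(\bp)$ into $W(\bp,q)$.

It remains to remove $P$. Up to $o(1)$, the state $\chi_q$ has no hole beyond $5t$. By Lemma \ref{l:unitary} the carrier is then full by the site $6t$, again up to $o(1)$.
\end{proof}

\section{Asymptotic Analysis}\label{s:asym}
We now prove Theorems \ref{t1} and \ref{t2}. Put $y_u=\lfloor-ut\rfloor$, and let $\cN_u$ be the number of particles in $(-\infty,y_u]$. All speeds below are larger than $w_0$. This is no restriction, since $w_0$ can be taken arbitrarily close to $v_*$.

\subsection{Gap probabilities}
\begin{lemma}\label{l:gap}
For $\bp\in\cS^k$,
\[
J^t_u(\bp):=\|\Pi_{y_u}U\Psi(\bp)\|^2\longrightarrow J_u(\bp):=\sum_{l\ge0}\frac{(-1)^l}{l!}\int_{\cS(u)^l}\rho(\bp,\bq)\,d\bq .
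\]
\end{lemma}
\begin{proof}
We may assume $u<5$. By \eqref{rho}, $J_u^t(\bp)=\rho(\bp)-\sum_{x\le y_u}\|\chi^x\|^2$. Each term of the sum is $O(t^{-2/3})$, and the sites $x<-5t$ contribute $o(1)$ in total. So for every fixed $M$,
\begin{equation}\label{avg}
\sum_{x\le y_u}\|\chi^x\|^2=\int_u^5\frac tM\sum_{j=1}^M\|\chi^{y_w+j}\|^2\,dw+o(1).
\end{equation}
Insert Proposition \ref{p:saddle}(b), with $x=y_w+j$. Let $y'=y_w+\lfloor\sqrt t\rfloor$. Part (a), applied to $\chi_q$, shows that $\Pi_{y_w}\chi_q$, $\Pi_x\chi_q$ and $\Pi_{y'}\chi_q$ agree up to $o(1)$. Since $T_{q,x}$ is an isometry, the diagonal terms give $\sum_q|c_q|^2J^t_w(\bp,q)+o(1)$.

For the cross terms, let $q$ have length $r+1$. By Lemma \ref{l:unitary} the carrier unloads completely in the empty window $(x,y']$, up to $o(1)$. Thus
\begin{equation}\label{cluster}
T_{q,x}\Pi_{y'}\chi_q=\omega_{q,x}\otimes T^{(r)}_0(q-r;y')\,\Pi_{y'}\chi_q+o(1).
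\end{equation}
Here $\omega_{q,x}$ is a fixed $r$-particle unit vector, translated by $x$ and cut off at $y'$. So the inner product of the vectors \eqref{cluster} for $q\neq q'$ is independent of $j$, up to $o(1)$. If $n(q)\ne n(q')$ it is $o(1)$. If $n(q)=n(q')$, then $\zeta_q\ne\zeta_{q'}$, and the average of $(\zeta_q\bar\zeta_{q'})^j$ over $j$ is $O(1/M)$.

By part (a), for large $t$ the integrand in \eqref{avg} is at most $C\sum_n|w-2/[n]|^{-1/2}$. This bound is integrable and does not depend on $M$. Let $t\to\infty$ and then $M\to\infty$. Since $|c_q|^2\,dw=dq$, we obtain
\begin{equation}\label{rec}
J^t_u(\bp)=\rho(\bp)-\int_{\cS(u)}J^t_{v(q)}(\bp,q)\,dq+o(1).
\end{equation}

We have $0\le J^t\le\rho$, so dominated convergence lets us iterate \eqref{rec}. The successive strings are ordered by speed, which produces the factors $1/l!$. After $l$ steps the remainder is at most
\[
\frac1{l!}\int_{\cS(u)^l}\rho(\bp,\bq)\,d\bq\le\frac{C^{l+1}}{l!},
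\]
by Hadamard's inequality for positive matrices. Let $l\to\infty$.
\end{proof}

\subsection{Joint counts}
For a list $\bq$ of strings, let $n_u(\bq)$ be the total length of those with speed greater than $u$.

\begin{lemma}\label{l:counts}
Let $u_1>\dots>u_d=u$, and let $Q$ be the projection onto the event that $\cN_{u_i}=k_i$ for all $i$. Then
\begin{equation}\label{counts}
\lim_{t\to\infty}\|QU\Psi(\bp)\|^2=\sum_{l\ge0}\frac1{l!}\int_{\cS(u)^l}\mathbf 1\{n_{u_i}(\bq)=k_i\text{ for all }i\}\;J_u(\bp,\bq)\,d\bq .
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $k_d$, for all $\bp$ and all lists of speeds at once. The case $k_d=0$ is Lemma \ref{l:gap}.

Let $k_d\ge1$. Then $\|Q\chi\|^2=\sum_{x\le y_u}\|Q^x\chi^x\|^2$, where $Q^x$ tests the configuration $\{x\}\cup Z$. Fix $w>u$ different from all $u_i$ and all $2/[n]$. Let $v(q)=w$ and $x=y_w+j$. Let $Q_q$ be the projection onto the event
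\[
\cN_w=0,\qquad\cN_{u_i}=k_i-n(q)\mathbf 1\{u_i<w\}\quad\text{for all }i.
\]
We claim that
\begin{equation}\label{QT}
Q^xT_{q,x}\Pi_x\chi_q=T_{q,x}\Pi_xQ_q\chi_q+o(1).
\end{equation}

Suppose the carrier has load $g$ after the site $y$. The number of particles up to $y$ in the output, counting the one at $x$, exceeds the number in the input by $n(q)-g\ge1$. So only inputs with $\cN_u\le k_d-1$ contribute to either side of \eqref{QT}.

Apply the induction hypothesis to $\chi_q$ with the additional speeds $u_i+\epsilon$, and let $\epsilon\to0$. It shows that these inputs have no particle in any window $(y_{u_i}-\sqrt t,\,y_{u_i}]$, up to $o(1)$ in norm. By Lemma \ref{l:unitary} we may therefore require the load to be zero after each site $y_{u_i}>x$, at a cost $o(1)$. Each of the corresponding counts then increases by exactly $n(q)$. This proves \eqref{QT}.

Now repeat the passage from \eqref{avg} to \eqref{rec}, with $Q_q\chi_q$ in place of $\chi_q$. The result is
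\[
\|Q\chi\|^2=\int_{\cS(u)}\|Q_q\chi_q\|^2\,dq+o(1).
\]
The induction hypothesis applies to $Q_q$. By dominated convergence we get the right side of \eqref{counts}, decomposed according to the fastest string.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
Take $\bp$ empty, so that $\Psi(\bp)=e_{\bN}$. The series in Lemma \ref{l:gap} is the Fredholm series of $F(u)$. The functions $J_u(\bq)$ are the Janossy densities of the determinantal process on $\cS(u)$ \cite{So}. So Lemma \ref{l:counts} says that the counts $\cN_u$, for $u>v_*$, converge jointly in law to the counts $\#\{i:V_i>u\}$.

The properties of $F$, and the assertions about the number of points, are proved in Lemma \ref{l:kernel}. If $\D\le1$, all the $V_i$ exceed $v_*$, and convergence of the counts gives convergence of the positions. If $\D>1$ we use in addition that $X_i(t)\le i$ always.
\end{proof}

\section{Special Case $\D>1$}
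A configuration $Z=\{z_1<z_2<\cdots\}$ satisfies $z_i=i+k$ for all large $i$, for some integer $k$. We then say that $Z$ lies in sector $k$. The numbers $i+k-z_i$ form a partition, whose size we denote by $|Z|$. In sector $k$ put
\[
\Omega_k(Z)=\pi_0^{1/2}\,\tau^{|Z|},\qquad\pi_0=\prod_{j\ge1}(1-\tau^{2j}).
\]
This is the kink state of \cite{ASW}, and it is a unit vector. A partition has one more addable box than removable boxes, and $\tau+\tau^{-1}=2\D$. Hence $H\Omega_k=(\tau-\D)\Omega_k$.

\begin{lemma}\label{l:kink}
Suppose that $|[b+g]|<|[b+r]|$ for $0\le g<r$. For $Y\subset(x,\infty)$ in sector $k$,
\[
\sum_X\Omega_{k+r}(X)\,T^{(r)}_0(b;x)(X,Y)=\tau^{rb+r(r-1)/2}\,\Omega_k(Y).
\]
\end{lemma}
\begin{proof}
Consider a move $g\to g'$ at a site with input occupation $s\in\{0,1\}$, and multiply its weight by $\tau^{rs-g'+(b+r-1)(g-g')}$. The identity $[\alpha+\beta]=\tau^{-\beta}[\alpha]+\tau^{\alpha}[\beta]$ shows that for each $g$ and $s$ the new weights sum to $1$. This is the stochastic gauge of \cite{CP}. By the hypothesis, the weight of the paths that have not reached the load $r$ tends to zero far to the right. So the new weights of all outputs $X$ sum to $1$.

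The load after a site is the number of input particles up to that site, minus the number of output particles. Summing over the sites gives $\sum(rs-g')=|X|-|Y|+r(r-1)/2$. So the product of the extra factors is $\tau^{|X|-|Y|-rb-r(r-1)/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix $u>0$. Let $\cO$ be the following orthogonal projection. It is the identity on the sites in $(-\infty,y_u]$. On the sites in $(y_u,\infty)$ it projects onto the span of the vectors $\Pi_{y_u}\Omega_k$. Note that $\Pi_{y_u}\Omega_k\to\Omega_k$ for each fixed $k$.

Let $\bp\in\cS^k$. The Cauchy determinant gives $W(\bp)=\det(1/[p_i+\bar p_j])$. Since $\Omega_k$ is an eigenvector of $H$, Lemma \ref{l:kink} with $r=1$ gives
\begin{equation}\label{base}
\|\Pi_{y_u}\cO U\Psi(\bp)\|^2\longrightarrow|\langle\Omega_k,\Psi(\bp)\rangle|^2=\pi_0\det\big(L(p_i,p_j)\big).
\end{equation}

When $\Re b=-(r-1)/2$, the factor in Lemma \ref{l:kink} has modulus one and $T^{(r)}_0(b;y_u)$ is an isometry. So this operator maps $\Pi_{y_u}\Omega_k$ to a unimodular multiple of $\Pi_{y_u}\Omega_{k+r}$, up to $o(1)$. It therefore commutes with $\cO$ up to $o(1)$ in each fixed sector.

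In the proof of \eqref{QT} the carrier leaves the site $y_u$ with load zero. Hence \eqref{QT} remains true with $Q\cO$ and $Q_q\cO$ in place of $Q$ and $Q_q$. Run the induction of Lemma \ref{l:counts} again, starting from \eqref{base}. For $\psi=Ue_{\bN}$ it gives
\[
\|\mathbf 1\{\cN_u=k\}\,\cO\psi\|^2\longrightarrow\pi_k(u):=\pi_0\sum_{l\ge0}\frac1{l!}\int_{\cS(u)^l}\mathbf 1\{n_u(\bq)=k\}\det\big(L(q_i,q_j)\big)\,d\bq .
\]
As $u\downarrow0$ we have $\pi_k(u)\uparrow\pi_k$. By Lemma \ref{l:kernel}, $\sum_k\pi_k=F(0+)$.

Let $Y_1$ be the position of the right-most hole. By the symmetry \eqref{refl}, it has the same law as $1-X_1$. Let $P'$ be the projection onto the event $Y_1\le ut$. Theorem \ref{t1} gives $\|P'\psi\|^2\to F(u)$. The vector $\psi'=\mathbf 1\{\cN_u\le k_0\}\cO\psi$ is an orthogonal projection of $\psi$, and $P'\psi'=\psi'+o(1)$. Therefore
\[
\|P'\psi-\psi'\|^2\longrightarrow F(u)-\sum_{k\le k_0}\pi_k(u).
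\]
The right side is arbitrarily small when $k_0$ is large and $u$ is small. So the limit of $\bP(Y_1\le l)$ can be computed from $\psi'$.

On the part of $\psi'$ with $\cN_u=k$, the sites to the right of $y_u$ are in the state $\Omega_k+o(1)$. There $Y_1-k$ is the number of parts of a partition with weight $\pi_0\tau^{2|Z|}$. For $k\le l$, this number is at most $l-k$ with probability $\prod_{j>l-k}(1-\tau^{2j})$. Summing over $k$ gives the formula. Its limit as $l\to\infty$ is $\sum_k\pi_k=F(0+)$.
\end{proof}

\appendix
\section{The Kernel}
\begin{lemma}\label{l:kernel}
The kernel $K$ defines a determinantal process on $\cS$, and $F$ has the properties listed in Theorem \ref{t1}. Almost surely, the process has infinitely many points if $\D\le1$ and finitely many if $\D>1$. In the latter case $F(0+)=\sum_k\pi_k$.
\end{lemma}
\begin{proof}
For $s=p+\bar q$ we have $\theta/([s][s+1])=\int e^{-\omega s}(1-e^{-\omega})\,d\nu(\omega)$. The measure $d\nu$ is
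\[
\frac{d\omega}{1-e^{-\pi\omega/\gamma}}\ \text{ on }\mathbb{R},\qquad d\omega\ \text{ on }(0,\infty),\qquad 2\eta\sum_{j\ge1}\delta_{2\eta j}
\]
for $\D<1$, $\D=1$ and $\D>1$ respectively.

Consider $K$ on the full lines $\Re p=n/2$. We take $n\le m$ if $\D<1$ and all $n$ otherwise, and we take one period in $\lambda$ if $\D>1$. The Fourier transform in $\lambda$ turns $K$ into multiplication by a positive matrix of rank one, with eigenvector $(e^{-n\omega/2})_n$. Its eigenvalue is $e^{-\omega}$ if $\D\ge1$, and
\[
\frac{e^{-\omega}-e^{-(m+1)\omega}}{1-e^{-\pi\omega/\gamma}}\qquad\text{if }\D<1.
\]
It lies in $(0,1)$ in each case; for $\D<1$ this uses \eqref{m}. Thus $0\le K\le I$, and $\langle\varphi,K\varphi\rangle<\|\varphi\|^2$ for $\varphi\neq0$. The kernel is continuous, so it is locally trace class. The process exists by the Macchi-Soshnikov theorem \cite{So}.

For $u>v_*$ the set $\cS(u)$ is bounded, so $F(u)>0$. The level sets of $v$ are null, so $F$ is continuous. The set $\cS(2)$ is empty, so $F(2)=1$. For $v_*<u<u'\le2$, Fischer's inequality gives
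\[
F(u)\le F(u')\det(I-K)_{L^2(\cS(u)\setminus\cS(u'))}<F(u').
\]

The number of points in $\cS(u)$ is a sum of independent Bernoulli variables, with mean
\[
\int_{\cS(u)}\frac{dp}{[n(p)]\,[n(p)+1]}.
\]
If $\D\le1$, then $\cS$ contains a half-line of strings of length one, and the mean diverges as $u\downarrow v_*$. Hence $F(v_*+)=0$, and there are infinitely many points.

Let $\D>1$. On the set of all strings, $K$ is trace class with eigenvalues $\tau^{2j}$, $j\ge1$. So there are finitely many points, and $F(0+)\ge\pi_0>0$. Since $\theta\tau^s/[s]=2\eta\sum_{j\ge1}\tau^{2js}$, the kernel $L$ has the same eigenvectors as $K$, with eigenvalues $\tau^{2j}/(1-\tau^{2j})$. Thus $K=(I+L)^{-1}L$ and $\det(I+L)=1/\pi_0$. It follows that
\[
F(0+)=\det(I-K\mathbf 1_{\cS})=\pi_0\det(I+L\mathbf 1_{\cS^c}).
\]
The map $p\mapsto\bar p$ exchanges $\cS$ and $\cS^c$ up to a null set, and it transposes $L$. So the right side equals $\pi_0\det(I+L)_{L^2(\cS)}=\sum_k\pi_k$.
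\end{proof}

\end{document}
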